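\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]
\newtheorem{example}[thm]{Example}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Ftwo{{\mathbf F_2}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Hc{{\mathcal H}}
\newcommand\id{{\mathrm{id}}}
\newcommand\CP{{C^*_\lambda(P)}}

\begin{document}

\title{Exactness of Cuntz--Pimsner C$^*$--algebras over monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cancellative monoids $P$ over which every product system with exact coefficient algebra has an exact Fock C$^*$--algebra. They are those for which $\CP$ is exact and any two principal right ideals are comparable or disjoint. For countable submonoids of groups we solve the same problem for proper and for regular product systems, and we solve all three problems with nuclearity in place of exactness. We also show, with no hypothesis on the ambient group, that the Fock algebra of a product system is exact if and only if its Cuntz--Pimsner algebra is.
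\end{abstract}

\maketitle

\section*{Introduction and description of results.}

Exactness of a C$^*$--algebra means that taking minimal tensor products with it carries short exact sequences to short exact sequences; the theory is presented in~\cite{BO}. Dykema and Shlyakhtenko~\cite{DS} proved that Pimsner's construction~\cite{Pi} respects this property. For a full Hilbert bimodule $H$ over $B$, the extended Cuntz--Pimsner algebra $E(H)$ and its quotient $O(H)$ are exact precisely when $B$ is. Katsura~\cite{Ka} extended this to all C$^*$--correspondences and treated nuclearity as well.

The tensor powers of $H$ form a product system over $\Nats$. A product system $X$ over a submonoid $P$ of a group $G$, in the sense of Fowler~\cite{Fo}, again has a Fock algebra $E(X)$ and a Cuntz--Pimsner quotient $O(X)$. Several sufficient conditions are known for exactness to pass from the coefficient algebra to these algebras. Kakariadis, Katsoulis, Laca and Li~\cite{KKLL} treated compactly aligned systems over right LCM monoids. Katsoulis, Laca and Sehnem~\cite{KLS} treated certain systems whose left actions contain the compact operators. Hossain and Sundar~\cite{HS} treated proper systems under directedness and amenability hypotheses on the Wiener--Hopf groupoid. For an approach to semigroup crossed products by Schur multipliers, see~\cite{SCP}.

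The closest earlier work is that of Kakariadis and Paraskevas~\cite{KP}. They prove that exactness passes to $E(X)$ if $G$ is exact, $P$ is finitely aligned and $X$ is compactly aligned. They obtain a nuclearity theorem when $G$ is amenable and $P$ is \emph{strongly} finitely aligned, meaning that intersections of principal right ideals are finite disjoint unions of such ideals. They also give a product system of Hilbert spaces over $\Nats^2$ whose Fock algebra is not exact. Their Question~1 asks under which conditions on $P$ and $X$ exactness and nuclearity are inherited from the coefficients.

Here we find conditions on $P$ that are both necessary and sufficient, for three standard classes of product systems. Recall that $X$ is \emph{proper} if the left actions are by compact operators, and \emph{regular} if they are also injective. We say that $P$ is
\begin{itemize}
\item \emph{rigid} if any two principal right ideals are comparable or disjoint;
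\item \emph{finitely aligned} if every $pP\cap qP$ is a finite, possibly empty, union of principal right ideals;
\item \emph{finitely connected} if no constructible right ideal is the union of infinitely many pairwise disjoint nonempty right ideals.
\end{itemize}
Each condition is strictly stronger than the next. Let $P$ be a countable submonoid of a group. Theorems~\ref{thm:all}, \ref{thm:proper} and~\ref{thm:nucclass} say that exactness passes from the coefficient algebra to $E(X)$, for every $X$ in a given class, if and only if $\CP$ is exact and $P$ satisfies the condition in the middle column below. Likewise nuclearity passes if and only if $\CP$ is nuclear and $P$ satisfies the condition in the last column.
\begin{center}
\begin{tabular}{l|l|l}
product systems & exactness & nuclearity\\ \hline
all & rigid & rigid\\
proper & finitely aligned & finitely aligned\\
regular & finitely connected & finitely aligned
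\end{tabular}
\end{center}
The theorem of~\cite{DS} is the case $P=\Nats$ of the first row. That row holds for all cancellative monoids, and countability is used only for the necessity of finite alignment in the middle entry of the second row.

In~\S\ref{sec:exact} we prove the positive results on exactness. We first show that $E(X)$ is exact if and only if $O(X)$ is, for every $X$, $P$ and $G$; for exact $G$ this is in~\cite{KP}. Thus the middle column also applies to $O(X)$. One consequence of the last row is that exactness passes to the algebras of every regular system over every abelian cancellative monoid, finitely aligned or not. The necessity of the conditions on $P$ is proved in~\S\ref{sec:Hilb} and~\S\ref{sec:proper}. In~\S\ref{sec:nuc} we consider nuclearity. There we show that for $E(X)$ neither strong finite alignment nor amenability of $G$ is needed. We note that~\cite{KP} also considers nonsaturated systems and nuclearity in other representations, and we do not address these.

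What allows us to dispense with hypotheses on $G$ is a permanence property for exactness of graded C$^*$--algebras, which is proved in~\S\ref{sec:graded}.

\section*{Standard Notation.}

Tensor products of C$^*$--algebras are minimal, and homomorphisms preserve adjoints. We write $\Lc(Y)$ and $\Kc(Y)$ for the adjointable and the compact operators on a Hilbert module $Y$.

Exactness passes to subalgebras, quotients, inductive limits and split extensions~\cite{Ki,BO}. If $B$ is exact or nuclear, then so is $\Kc(Y)$ for every Hilbert $B$--module $Y$; see~\cite[Appendix~A]{Ka}. The full group C$^*$--algebra $C^*(\Ftwo)$ is not exact~\cite{Wa}, and it has a separating sequence of finite dimensional representations~\cite{Ch}.

Unless we say otherwise, $P$ is a submonoid of a discrete group $G$ with identity $e$. For $x,y\in G$ we write $x\le y$ if $y\in xP$. An element $r$ of a right ideal $S$ is \emph{minimal} if $r'\in S$ and $r'\le r$ imply $r\le r'$. The \emph{components} of $S$ are the classes of the equivalence relation on $S$ generated by $\le$.

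A \emph{zigzag} is a finite sequence $e=x_0,x_1,\ldots,x_n$ in $G$ whose consecutive terms are comparable, and it is \emph{closed} if $x_n=e$. The \emph{constructible} right ideals of Li~\cite{Li} are the sets $\bigcap_jx_jP$ arising from zigzags, together with $\emptyset$. By retracing the zigzag we may always take it to be closed. Note that $P$ is finitely connected if and only if each constructible right ideal has finitely many components.

\section{Preliminaries on graded C$^*$--algebras.}
\label{sec:graded}

This section contains two permanence results for exactness. The first follows from the gluing theorem of~\cite{KP} and descends from the chain of ideals used in~\cite{DS}. We include its short proof.

\begin{lemma}
\label{lem:glue}
Let $C$ be the closed linear span of exact C$^*$--subalgebras $C_S$, indexed by a family of sets closed under intersection, with $C_SC_{S'}\subseteq C_{S\cap S'}$. Then $C$ is exact.
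\end{lemma}

\begin{proof}
By taking an inductive limit we reduce to finite families, and we induct on their size. Let $S$ be a maximal member. The other members are closed under intersection, and by induction they span an exact closed ideal $I$. Then $C=C_S+I$ is a quotient of $\{(a,c)\in C_S\oplus C\mid c-a\in I\}$, which is a split extension of $C_S$ by $I$.
\end{proof}

A \emph{grading} of a C$^*$--algebra $M$ is a family $(M_g)_{g\in G}$ of closed subspaces with dense linear span, such that $M_gM_h\subseteq M_{gh}$ and $M_g^*=M_{g^{-1}}$. We call the grading \emph{reduced} if there is a faithful conditional expectation onto $M_e$ that vanishes on $M_g$ for all $g\ne e$. In that case $M$ is the reduced cross-sectional algebra of the Fell bundle $(M_g)$; see~\cite[\S19]{Ex}.

If $G$ is exact, the grading is reduced and $M_e$ is exact, then $M$ is exact~\cite{AEK}. In the next result an arbitrary exact algebra with a reduced grading takes over the role of $C^*_r(G)$. The proof adapts the slice map argument of Kirchberg and Wassermann~\cite{KW} for discrete groups.

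\begin{prop}
\label{prop:diag}
Let $M$ and $N$ be graded by $G$, the grading of $N$ being reduced. If $M_e$ and $N$ are exact, then so is
\[
\Delta=\overline{\mathrm{span}}\,\{m\otimes n\mid g\in G,\ m\in M_g,\ n\in N_g\}\subseteq M\otimes N.
\]
\end{prop}

\begin{proof}
Let $q:D\to D/J$ be a quotient map of C$^*$--algebras, and let $x\in D\otimes\Delta$ satisfy $(q\otimes\id)(x)=0$. We must prove that $x\in J\otimes\Delta$.

Let $\Phi:N\to N_e$ be the expectation. Consider the functionals on $N$ of the form $f(n)=\rho(\Phi(a^*nb))$, with $a\in N_h$, $b\in N_k$ and $\rho$ a bounded functional on $N_e$. They separate the points of $N$ because $\Phi$ is faithful. Such an $f$ vanishes on $N_g$ unless $g=hk^{-1}$. Hence $z=(\id\otimes\id\otimes f)(x)$ belongs to the closure of the algebraic tensor product of $D$ and $M_{hk^{-1}}$, and so $z^*z\in D\otimes M_e$. Since $(q\otimes\id)(z)=0$ and $M_e$ is exact, we get $z^*z\in J\otimes M_e$. Therefore $z$ lies in the ideal $J\otimes M$ of $D\otimes M$.

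Let $\pi$ be the quotient map of $D\otimes M$ by $J\otimes M$. We have shown that $(\pi\otimes\id_N)(x)$ is annihilated by all the slice maps $\id\otimes f$. Product functionals separate the points of a minimal tensor product, so $(\pi\otimes\id_N)(x)=0$. Exactness of $N$ now gives $x\in J\otimes M\otimes N$. If $(u_i)$ is an approximate unit of $J$, then the elements $(u_i\otimes1)x$ of $J\otimes\Delta$ converge to $x$.
\end{proof}

\section{Exactness of the algebras of a product system.}
\label{sec:exact}

In this section we give a criterion for exactness of $E(X)$ and $O(X)$, and then verify it in two situations. First we fix the definitions.

A \emph{product system} $X$ over $P$ with coefficient algebra $B$ consists of Hilbert $B,B$--bimodules $X_p$ with nondegenerate left actions, where $X_e=B$, and of associative bimodule unitaries $X_p\otimes_BX_q\to X_{pq}$. These are written $\xi\otimes\eta\mapsto\xi\eta$, and they are the module actions when $p$ or $q$ is $e$. A \emph{representation} $t$ of $X$ is a family of linear maps $t_p$ from $X_p$ into a C$^*$--algebra, such that $t_e$ is a homomorphism and
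\[
t_p(\xi)t_q(\eta)=t_{pq}(\xi\eta),\qquad t_p(\xi)^*t_p(\xi')=t_e(\langle\xi,\xi'\rangle).
\]
It is \emph{injective} if $t_e$ is, and then all $t_p$ are isometric. We write $C^*(t)$ for the algebra it generates.

On $\Fc(X)=\bigoplus_{r\in P}X_r$ we have the injective representation $l_p(\xi)\eta=\xi\eta$, and $E(X)=C^*(l)$ is the \emph{Fock algebra}, often denoted $\mathcal T_\lambda(X)$. The trivial system $X_p=\Cpx$ is regular. Its Fock algebra is $\CP$, generated by the left translations $\lambda_p$ on $\ell^2(P)$. All of this makes sense over any cancellative monoid.

By $O(X)$ we mean the reduced form of Sehnem's covariance algebra~\cite{Se1}, which by~\cite{Se2} is the C$^*$--envelope of the tensor algebra of $X$. For $P=\Nats$ it is the usual Cuntz--Pimsner algebra. We need only two facts from those papers. The algebra $O(X)$ is a quotient of $E(X)$ in which $l$ remains injective, and it has a reduced grading in which the image of $X_p$ has degree $p$.

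A \emph{word} is a formal product $w=\xi_n^{\varepsilon_n}\cdots\xi_1^{\varepsilon_1}$, where $n\ge1$, $\xi_j\in X_{p_j}$, $\varepsilon_j=\pm1$, and the exponent $-1$ stands for the adjoint. Let $t(w)$ be its value in a representation $t$. Let $\lambda(w)$ be the operator obtained by replacing each $\xi_j$ with $\lambda_{p_j}$. Put $g_0=e$ and $g_j=p_j^{\varepsilon_j}\cdots p_1^{\varepsilon_1}$. The \emph{degree} of $w$ is $g=g_n$, and its \emph{domain} is the constructible right ideal $S(w)=\bigcap_jg_j^{-1}P$. We have
\[
S(w^*)=gS(w),\qquad S(w'w)=S(w)\cap g^{-1}S(w').
\]
The operator $l(w)$ vanishes on $X_r$ if $r\notin S(w)$, and it maps $X_r$ into $X_{gr}$ if $r\in S(w)$. Checking one letter at a time, we find that for every representation $t$,
\begin{equation}
\label{eq:act}
t(w)t_r(\zeta)=t_{gr}(l(w)\zeta)\qquad(r\in S(w),\ \zeta\in X_r).
\end{equation}
In particular, if $l(w)$ restricts to $k$ on $X_r$, where $r\in S(w)$, then it restricts to $k\otimes1$ on $X_{rs}=X_r\otimes_BX_s$.

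The closed spans $E(X)_g$ of the words of degree $g$ form a reduced grading; the expectation is compression to the diagonal of $\bigoplus_rX_r$. Following~\cite{KLS,KP}, let $K_S$ be the closed span of the $l(w)$ of degree $e$ and domain $S$. These are C$^*$--algebras with $K_SK_{S'}\subseteq K_{S\cap S'}$, and their span is dense in $E(X)_e$. For $x\in K_S$ we write $x_r$ for the restriction of $x$ to $X_r$, so that $\|x\|=\sup_{r\in S}\|x_r\|$.

The first part of the next lemma is a known form of Fell's absorption principle; compare~\cite[\S5]{Kak}.

\begin{lemma}
\label{lem:absorb}
Let $t$ be an injective representation of $X$. Then $E(X)$ is a quotient of the subalgebra of $C^*(t)\otimes\CP$ generated by the elements $t_p(\xi)\otimes\lambda_p$. Moreover, each $K_S$ is a quotient of a subalgebra of $C^*(t)$.
\end{lemma}

\begin{proof}
Let $C^*(t)$ act faithfully on a Hilbert space $\Hc$. The formula $\zeta\otimes h\mapsto t_r(\zeta)h\otimes\delta_r$, for $\zeta\in X_r$, defines an isometry from $\Fc(X)\otimes_B\Hc$ into $\Hc\otimes\ell^2(P)$. By~\eqref{eq:act} it intertwines $l(w)\otimes1$ with $t(w)\otimes\lambda(w)$ for every word $w$. Since $t_e$ is injective, $x\mapsto x\otimes1$ is faithful on $E(X)$. This gives the first assertion.

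If $c$ is a linear combination of words of degree $e$ and domain $S$, then~\eqref{eq:act} gives $\|l(c)_r\|\le\|t(c)\|$ for all $r\in S$. So $t(c)\mapsto l(c)$ extends to a homomorphism onto $K_S$.
\end{proof}

\begin{thm}
\label{thm:criterion}
Let $X$ be a product system over a submonoid $P$ of a group.
\begin{enumerate}
\item[(i)] $E(X)$ is exact if and only if $O(X)$ is exact.
\item[(ii)] If $\CP$ is exact, then $E(X)$ is exact if and only if every $K_S$ is exact, and if and only if $C^*(t)$ is exact for some injective representation $t$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) One direction holds because $O(X)$ is a quotient of $E(X)$. Suppose $O(X)=C^*(t)$ is exact. Apply Proposition~\ref{prop:diag} to $N=O(X)$ and $M=\CP$, for which $M_e$ is commutative. The resulting exact algebra $\Delta$ contains all $\lambda_p\otimes t_p(\xi)$, so $E(X)$ is exact by Lemma~\ref{lem:absorb}.

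(ii) If $E(X)$ is exact we may take $t=l$. If some injective $t$ generates an exact algebra, then every $K_S$ is exact by Lemma~\ref{lem:absorb}. Finally, if every $K_S$ is exact, then $E(X)_e$ is exact by Lemma~\ref{lem:glue}. We then apply Proposition~\ref{prop:diag} to $M=E(X)$ and $N=\CP$, followed by Lemma~\ref{lem:absorb} with $t=l$.
\end{proof}

For the trivial system, (i) says that $\CP$ is exact if and only if its boundary quotient is.

Suppose that $P$ is finitely aligned. Following~\cite{Fo}, and~\cite{KP} for this generality, we call $X$ \emph{compactly aligned} if
\[
(\Kc(X_p)\otimes1)(\Kc(X_q)\otimes1)\subseteq\Kc(X_r)
\]
whenever $r$ is minimal in $pP\cap qP$. Recall from~\cite[Proposition~4.7]{La} that $k\otimes1$ is compact on $X_p\otimes_BX_s$ if $k$ is compact and $B$ acts compactly on $X_s$. The latter is automatic when $s$ is invertible in $P$, since $X_s$ is then an imprimitivity bimodule. Consequently, \emph{every proper system over a finitely aligned monoid, and every system over a rigid monoid, is compactly aligned}.

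\begin{lemma}
\label{lem:compact}
Let $P$ be finitely aligned. Then every constructible right ideal $S$ equals $FP$ for a finite set $F$ of minimal elements of $S$. If $X$ is compactly aligned, then $x_r$ is compact for all $x\in K_S$ and $r\in F$.
\end{lemma}

\begin{proof}
Let $w$ have degree $g$ and let $\xi\in X_p$. Then $S(\xi w)=S(w)$ and $gS(\xi^*w)=gS(w)\cap pP$. By induction on the length, every domain is finitely generated as a right ideal. A finite generating set with no redundant member consists of minimal elements.

We show, again by induction, that for every $r\in S(w)$ there is $r'\in S(w)$ with $r'\le r$ such that $l(w)$ is compact on $X_{r'}$. For $w=\xi$ take $r'=e$, and for $w=\xi^*$ take $r'=p$. Now let $w=w_2w_1$, with $w_1$ of degree $g_1$. Choose $r_1\le r$ in $S(w_1)$ and $r_2\le g_1r$ in $S(w_2)$ so that the restrictions $k_i$ of $l(w_i)$ to $X_{r_i}$ are compact. Choose $s\le g_1r$ minimal in $g_1r_1P\cap r_2P$, and put $r'=g_1^{-1}s$. Then $r'\in S(w)$ and $r'\le r$. We can factor $k_1=ak_1'$ and $k_2=k_2'b$, with $k_1',k_2'$ compact, $a\in\Kc(X_{g_1r_1})$ and $b\in\Kc(X_{r_2})$. On $X_{r'}$ we have
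\[
l(w)=(k_2'\otimes1)\bigl[(b\otimes1)(a\otimes1)\bigr](k_1'\otimes1),
\]
and the bracket belongs to $\Kc(X_s)$. This completes the induction.

If $r$ is minimal in $S(w)$, then $r=r'u$ with $u$ invertible in $P$, so $l(w)$ is compact on $X_r$ too.
\end{proof}

In particular, finitely aligned monoids are finitely connected. When $G$ is exact, case~(i) of the following theorem is due to Kakariadis and Paraskevas~\cite{KP}.

\begin{thm}
\label{thm:positive}
Suppose that $B$ and $\CP$ are exact. Then $E(X)$ and $O(X)$ are exact in each of the following cases:
\begin{enumerate}
\item[(i)] $P$ is finitely aligned and $X$ is compactly aligned;
\item[(ii)] $P$ is finitely connected and $X$ is regular.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:criterion}, it is enough to find for each $S$ a finite set $F\subseteq S$ such that $x\mapsto(x_r)_{r\in F}$ embeds $K_S$ in the exact algebra $\bigoplus_{r\in F}\Kc(X_r)$.

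In case~(i) we take $F$ from Lemma~\ref{lem:compact}. The map is injective because $x_{rs}=x_r\otimes1$.

In case~(ii), write $\xi\in X_p$ as $\xi'b$ with $b\in B$. Since $b$ acts compactly on $X_r$, we see that $l_p(\xi)$ is compact from $X_r$ to $X_{pr}$. So $x_r$ is compact for all $r\in S$. Since $B$ acts faithfully on $X_s$, we have $\|x_{rs}\|=\|x_r\otimes1\|=\|x_r\|$. Thus $\|x_r\|$ is constant on each component of $S$, and we let $F$ contain one point from each component.
\end{proof}

\begin{cor}
\label{cor:reversible}
Let $P$ be a submonoid of an exact group in which any two principal right ideals meet; for instance, let $P$ be any abelian cancellative monoid. If $X$ is a regular product system over $P$, then $E(X)$ and $O(X)$ are exact if and only if $B$ is.
\end{cor}

\begin{proof}
Every nonempty right ideal has a single component, and $\CP$ is exact by~\cite{AEK}. So Theorem~\ref{thm:positive}(ii) applies when $B$ is exact. Conversely, both algebras contain $B$.
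\end{proof}

\section{Product systems of Hilbert spaces.}
\label{sec:Hilb}

In this section we show that rigidity is necessary, even when $B=\Cpx$. For $P=\Nats^2$ a nonexact example was given in~\cite{KP}. To reach every nonrigid monoid, we take a single twisted square and spread it over $P$ by an infinite tensor product. No embedding in a group is assumed.

\begin{prop}
\label{prop:Hilb}
Let $P$ be a cancellative monoid that is not rigid, and let $D$ be a separable unital C$^*$--algebra. There is a product system $X$ of Hilbert spaces over $P$ such that, for every nonzero representation $t$ of $X$, the algebra $D$ is a quotient of a subalgebra of $C^*(t)$.
\end{prop}

\begin{proof}
Let $H=\ell^2(\Nats)$, with basis $(\delta_i)$ and matrix units $f_{ij}$. Choose unitaries $u_0=1,u_1,u_2,\ldots$ on $H$ that generate a copy of $D$, and let $U=\sum_if_{ii}\otimes u_i$. Put
\[
Y_{(0,0)}=\Cpx,\qquad Y_{(1,0)}=Y_{(0,1)}=H,\qquad Y_{(1,1)}=H\otimes H,
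\]
with reference vectors $1$, $\delta_0$ and $\delta_0\otimes\delta_0$. Whenever $m$, $n$ and $m+n$ lie in $\{0,1\}^2$, we define a unitary $Y_m\otimes Y_n\to Y_{m+n}$. It is the canonical one if $m$ or $n$ is zero, the identity if $(m,n)=((1,0),(0,1))$, and $U$ if $(m,n)=((0,1),(1,0))$. These maps preserve the reference vectors. They are associative, since among three indices with sum in $\{0,1\}^2$ one must be zero.

Choose $r=pp'=qq'$ with $pP$ and $qP$ incomparable. Then $p'\notin Pq'$, for $p'=aq'$ would give $q=pa$. Similarly $q'\notin Pp'$. Define
\[
d(\sigma)=\bigl(1_{Pq'}(\sigma),1_{Pp'}(\sigma)\bigr)\qquad(\sigma\in P).
\]
Then $d(s\sigma)\ge d(\sigma)$ coordinatewise, and
\[
d(e)=(0,0),\quad d(q')=(1,0),\quad d(p')=(0,1),\quad d(r)=(1,1).
\]
Let $m(s,\sigma)=d(\sigma)-d(\tau)$ if $\sigma=s\tau$, and let $m(s,\sigma)=d(\sigma)$ if $\sigma\notin sP$. Using left cancellation, we see that
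\[
m(ss',s\tau)=m(s,s\tau)+m(s',\tau),\qquad m(ss',\sigma)=m(s,\sigma)\quad(\sigma\notin sP).
\]
Define $X_s=\bigotimes_{\sigma\in P}Y_{m(s,\sigma)}$, the tensor product being taken along the reference vectors. Note that $X_e=\Cpx$. The unitary $X_s\otimes X_{s'}\to X_{ss'}$ multiplies the factor of $X_s$ at $s\tau$ by the factor of $X_{s'}$ at $\tau$, and leaves the factors of $X_s$ at $\sigma\notin sP$ unchanged. Associativity holds at each site, so $X$ is a product system.

The factors of $X_p$, $X_q$ and $X_r$ at the site $r$ are $Y_{(1,0)}$, $Y_{(0,1)}$ and $Y_{(1,1)}$. Let $\xi_i\in X_p$ and $\eta_i\in X_q$ have $\delta_i$ at the site $r$ and reference vectors elsewhere. Let $Z\cong H\otimes H$ be the subspace of $X_r$ with reference vectors at all sites other than $r$. Write $\theta_{\xi,\xi'}$ for the rank one operator $\xi\langle\xi',\cdot\rangle$.

Under $X_r=X_p\otimes X_{p'}$, the operator $\theta_{\xi_i,\xi_j}\otimes1$ preserves $Z$ and acts there as $f_{ij}\otimes1$. Under $X_r=X_q\otimes X_{q'}$, the operator $\theta_{\eta_i,\eta_j}\otimes1$ preserves $Z$ and acts there as $U(f_{ij}\otimes1)U^*=f_{ij}\otimes u_iu_j^*$. Given a nonzero representation $t$, put
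\[
c_i=t_p(\xi_0)t_p(\xi_i)^*t_q(\eta_i)t_q(\eta_0)^*.
\]
For $\zeta\in Z$ we then have
\[
c_it_r(\zeta)=t_r\bigl((f_{00}\otimes u_i)\zeta\bigr),\qquad
c_i^*t_r(\zeta)=t_r\bigl((f_{00}\otimes u_i^*)\zeta\bigr).
\]
As $t_r$ is isometric, $c_i\mapsto f_{00}\otimes u_i$ extends to a homomorphism from $C^*(c_0,c_1,\ldots)$ onto $f_{00}\otimes D$.
\end{proof}

\begin{thm}
\label{thm:all}
For a cancellative monoid $P$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E(X)$ is exact for every product system $X$ over $P$ with exact coefficient algebra;
\item[(ii)] $E(X)$ is exact for every product system $X$ of Hilbert spaces over $P$;
\item[(iii)] $P$ is rigid and $\CP$ is exact.
\end{enumerate}
If $P$ is a submonoid of a group, $E(X)$ may be replaced by $O(X)$ in \textup{(i)} and \textup{(ii)}.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). The trivial system shows that $\CP$ is exact, and Proposition~\ref{prop:Hilb} with $D=C^*(\Ftwo)$ shows that $P$ is rigid.

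Assume (iii). By a theorem of Doss~\cite{Do}, (see also~\cite[\S0.7]{Co}), every rigid cancellative monoid embeds in a group. Every product system over $P$ is compactly aligned, so Theorem~\ref{thm:positive}(i) gives (i). The last statement follows from Theorem~\ref{thm:criterion}(i).
\end{proof}

\section{Proper and regular product systems.}
\label{sec:proper}

In this section we prove the converses for proper and for regular systems. The examples come from inductive systems of C$^*$--algebras indexed by $(G,\le)$.

Suppose we are given unital C$^*$--algebras $B_x$, ($x\in G$), possibly zero. Suppose also that we have unital homomorphisms $\phi_{y,x}:B_x\to B_y$ for $x\le y$, with $\phi_{x,x}=\id$ and $\phi_{z,y}\phi_{y,x}=\phi_{z,x}$. Let $B$ be the $c_0$--direct sum of the $B_x$. For $s\in P$ define a nondegenerate endomorphism $\alpha_s$ of $B$ by $\alpha_s(b)_{xs}=\phi_{xs,x}(b_x)$. Then $\alpha_{s'}\alpha_s=\alpha_{ss'}$.

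Let $X_s$ be $B$ as a right Hilbert module, with left action $\alpha_s$. Define the product of $\xi\in X_s$ and $\eta\in X_{s'}$ to be $\alpha_{s'}(\xi)\eta\in X_{ss'}$. This makes $X$ a proper product system, which is regular if all $\phi_{y,x}$ are injective. Let $1_x$ be the unit of $B_x$, and consider the corner $Q=l_e(1_e)E(X)l_e(1_e)$.

\begin{lemma}
\label{lem:corner}
The algebra $Q$ is isomorphic to the closed linear span in $\prod_{y\in P}B_y$ of the functions
\begin{equation}
\label{eq:fun}
y\longmapsto
\begin{cases}
\phi_{y,x_0}(b_0)\cdots\phi_{y,x_n}(b_n)&\text{if }y\in\bigcap_jx_jP,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $x_0,\ldots,x_n$ is a closed zigzag and $b_j\in B_{x_j}$.
\end{lemma}

\begin{proof}
For $x\le y$, let $\Fc_{x,y}$ be the summand $B_y$ of $X_{x^{-1}y}$. Then $\Fc(X)=\bigoplus_{x\le y}\Fc_{x,y}$, and $l_e(1_e)$ is the projection onto $\bigoplus_{y\in P}\Fc_{e,y}$.

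Let $x\le x'$, and regard $b\in B_{x'}$ as an element of $X_{x^{-1}x'}$. Its creation operator maps $\Fc_{x',y}$ to $\Fc_{x,y}$ by left multiplication by $\phi_{y,x'}(b)$, for each $y\ge x'$, and vanishes on the remaining summands. Such operators generate $E(X)$. A nonzero product of them and their adjoints moves the first index along a path of comparable elements, and never changes the second index. If the product lies in $Q$, the path is a closed zigzag, and the product acts on the modules $\Fc_{e,y}$ by left multiplication by a function~\eqref{eq:fun}. Every function~\eqref{eq:fun} occurs: use units to move along the zigzag, and letters of degree $e$ to insert the $b_j$.
\end{proof}

\begin{prop}
\label{prop:holonomy}
Let $S$ be a nonempty constructible right ideal that is not principal. Let $(A_y)_{y\in S}$ be a system of unital C$^*$--algebras with compatible unital homomorphisms $A_y\to A_z$ for $y\le z$. Let $u_1,u_2\in\prod_{y\in S}A_y$ be unitaries whose coordinates are carried to one another by these homomorphisms. Then there are an integer $v$ and a system $(B_x,\phi_{y,x})$ as above such that
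\begin{enumerate}
\item[(i)] $B_x$ is finite dimensional for $x\notin S$, and $B_y=M_v(A_y)$ for $y\in S$;
\item[(ii)] for $x\notin S$, $y\in S$ and $x\le y$, the map $\phi_{y,x}$ takes values in the matrices over $C^*(u_1(y),u_2(y))$, its entries being fixed linear combinations of words in $u_1(y),u_2(y)$ that do not depend on $y$;
\item[(iii)] $Q$ contains $M_v(C^*(u_1,u_2))$, as an algebra of functions vanishing off $S$;
\item[(iv)] $X$ is regular if the $A_y$ are nonzero and the maps $A_y\to A_z$ are injective.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=\bigcap_{j\in I}x_jP$ for a closed zigzag indexed by $I=\{0,\ldots,n\}$. No $x_j$ lies in $S$, since otherwise $S=x_jP$. In particular $n\ge1$.

Take the graph consisting of two oriented cycles of length $n+1$ with exactly one common vertex. Colour the edges of each cycle $0,\ldots,n$ in order, starting from that vertex. Let $v$ be the number of vertices, and index the matrix units $f_{ab}$ of $M_v(\Cpx)$ by the vertices. For a proper subset $J$ of $I$, the edges with colours in $J$ form a forest on the full vertex set. Let $C_J$ be the span of those $f_{ab}$ for which $a$ and $b$ lie in the same tree of this forest. These are unital subalgebras of $M_v(\Cpx)$, and they increase with $J$.

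For $y\in S$, label the edge of colour $n$ in the $k$th cycle by $u_k(y)$, and label all other edges by $1$. If $f_{ab}\in C_J$, let $h_y(a,b)$ be the product, written from right to left, of the labels along the unique path in the forest from $b$ to $a$. An edge traversed backwards contributes the inverse of its label. Then
\[
\psi_{y,J}(f_{ab})=f_{ab}\otimes h_y(a,b)
\]
defines a unital homomorphism $C_J\to M_v(A_y)$, which is injective if $A_y\ne0$. These maps are compatible with the inclusions among the $C_J$ and with the maps $A_y\to A_z$.

For $x\in G$ let $I(x)=\{j\mid x_j\le x\}$. This set increases with $x$, and it equals $I$ exactly when $x\in S$. Put $B_x=C_{I(x)}$ for $x\notin S$ and $B_y=M_v(A_y)$ for $y\in S$. Define $\phi_{y,x}$ to be the inclusion if $y\notin S$, the map $\psi_{y,I(x)}$ if $x\notin S$ and $y\in S$, and the map induced by $A_x\to A_y$ if $x\in S$. Since $S$ is a right ideal, this covers all cases and gives a compatible system. Statements (i), (ii) and (iv) are now clear.

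We have $C_{\{j\}}\subseteq B_{x_j}$. Taking all but one of the $b_j$ in~\eqref{eq:fun} to be units, we see that $Q$ contains $(\psi_{y,\{j\}}(b))_{y\in S}$ for every $j\in I$ and $b\in C_{\{j\}}$. The edges of colours $0,\ldots,n-1$ form a spanning tree with all labels $1$, so they produce every $f_{ab}\otimes1$. The two remaining edges then produce $1\otimes u_1$ and $1\otimes u_2$. This proves~(iii).
\end{proof}

\begin{thm}
\label{thm:proper}
Let $P$ be a submonoid of a group.
\begin{enumerate}
\item[(i)] Suppose $P$ is countable. Then $E(X)$ is exact for every proper product system over $P$ with exact coefficient algebra if and only if $\CP$ is exact and $P$ is finitely aligned.
\item[(ii)] $E(X)$ is exact for every regular product system over $P$ with exact coefficient algebra if and only if $\CP$ is exact and $P$ is finitely connected.
\end{enumerate}
Both statements remain true with $O(X)$ in place of $E(X)$, and also if the coefficient algebras are restricted to $c_0$--direct sums of matrix algebras.
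\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:positive}, and the trivial system shows that $\CP$ must be exact. By Theorem~\ref{thm:criterion}(i), it only remains to construct nonexact Fock algebras when the condition on right ideals fails. Fix a separating sequence of unital representations $\pi_m:C^*(\Ftwo)\to M_{k_m}(\Cpx)$, ($m\ge1$), and let $a_1,a_2$ be the free generators of $\Ftwo$.

(i) Suppose $S=pP\cap qP$ is not finitely generated, and enumerate it as $s_1,s_2,\ldots$. Choose $r_m\in S\setminus(s_1P\cup\cdots\cup s_mP)$. For $y\in S$, the set $N(y)=\{m\mid y\le r_m\}$ is finite. It decreases as $y$ increases, and $m\in N(r_m)$. Put
\[
A_y=\bigoplus_{m\in N(y)}M_{k_m}(\Cpx),\qquad u_k(y)=\bigl(\pi_m(a_k)\bigr)_{m\in N(y)},
\]
with the coordinate projections as connecting maps.

(ii) Suppose a constructible right ideal $S$ has infinitely many components. Choose a map $y\mapsto m(y)$ from $S$ onto $\{1,2,\ldots\}$ that is constant on components. Put $A_y=M_{k_{m(y)}}(\Cpx)$ and $u_k(y)=\pi_{m(y)}(a_k)$, with the identity maps as connecting maps.

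In both cases every $\pi_m$ occurs, so $C^*(u_1,u_2)\cong C^*(\Ftwo)$. Proposition~\ref{prop:holonomy} yields a proper product system, regular in the second case, whose Fock algebra contains $C^*(\Ftwo)$. Its coefficient algebra is a $c_0$--direct sum of matrix algebras.
\end{proof}

\begin{example}
\label{ex:distinct}
The three conditions on $P$ are distinct, and the weakest one can fail, already among countable submonoids of exact groups.

The monoid $\Nats^2$ is finitely aligned but not rigid.

The monoid $P_1=\{(0,0)\}\cup\{(m,n)\in\Ints^2\mid m,n\ge1\}$ is abelian, hence finitely connected. The intersection of $(1,1)+P_1$ and $(2,1)+P_1$ is $\{(m,n)\mid m\ge3,\ n\ge2\}$. Its elements $(m,2)$ are all minimal, so $P_1$ is not finitely aligned.

Let $P_2$ consist of the words of length different from $1$ in a free monoid on countably infinitely many letters, one of which is $a$. Then $a^2P_2\cap a^3P_2$ consists of the words $a^3w$ with $w$ of length at least $2$. The first two letters of $w$ are constant on each component, so $P_2$ is not finitely connected.
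\end{example}

\section{Nuclearity.}
\label{sec:nuc}

In this section we establish the last column of the table in the introduction. We use three known facts.

First, a C$^*$--algebra is nuclear if and only if all its factor representations generate injective von Neumann algebras, and a von Neumann algebra generated by an increasing net of injective ones is injective; see~\cite[IV.2 and IV.3]{Bl}.

Second, a nuclear C$^*$--algebra $N$ with a reduced grading has Exel's approximation property~\cite{ABF}. This means that there is a net of finitely supported functions $a_i:G\to N_e$ with
\begin{equation}
\label{eq:AP}
\sup_i\Bigl\|\sum_ha_i(h)^*a_i(h)\Bigr\|<\infty,\qquad
\sum_ha_i(gh)^*\,n\,a_i(h)\to n\quad(n\in N_g).
\end{equation}

Third, the tensor product of any representation of a Fell bundle with the regular representation $\lambda^G$ of $G$ factors through the reduced cross-sectional algebra~\cite[Proposition~18.4]{Ex}.

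\begin{thm}
\label{thm:nuc}
Let $P$ be a finitely aligned submonoid of a group, and let $X$ be a compactly aligned product system over $P$. If $B$ and $\CP$ are nuclear, then $E(X)$ and $O(X)$ are nuclear.
\end{thm}

\begin{proof}
Nuclearity passes to quotients, so we need only consider $E=E(X)$. For $s\in P$ let $j_s:\Kc(X_s)\to E_e$ be the homomorphism with $j_s(\theta_{\xi,\eta})=l_s(\xi)l_s(\eta)^*$. Its image $L_s$ is nuclear.

Let $E$ act on the Hilbert space $\Hc$ of its universal representation. For a right ideal $S$, let $\Hc_S$ be the closed span of the spaces $l_s(X_s)\Hc$ with $s\in S$, and let $z_S$ be the projection onto it. Thus $z_{sP}$ is the support projection of $L_s$, and $z_S=\bigvee_{s\in S}z_{sP}$ belongs to $E_e^{**}\subseteq E^{**}$. Moreover $z_\emptyset=0$, $z_P=1$ and $z_{S\cup S'}=z_S\vee z_{S'}$.

\begin{claim}
\label{claim:z}
Let $S$ and $S'$ be constructible, and let $w$ be a word of degree $g$. Then $z_S$ is central in $E_e^{**}$, and
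\[
l(w)z_S=z_{g(S\cap S(w))}l(w),\qquad z_Sz_{S'}=z_{S\cap S'}.
\]
\end{claim}

\begin{proof}
Let $x=l(w)l(w)^*\in K_{gS(w)}$, and let $F$ be the generating set of $gS(w)$ given by Lemma~\ref{lem:compact}. On each summand of $\Fc(X)$ where $x$ is nonzero, it agrees with one of the positive operators $j_r(x_r)$, $r\in F$. Hence $x\le\sum_{r\in F}j_r(x_r)$, and so $l(w)\Hc\subseteq\Hc_{gS(w)}$.

Apply this to the words $w\xi$ with $\xi\in X_s$ and $s\in S$. Since $gsS(w\xi)=g(sP\cap S(w))$, we obtain
\begin{equation}
\label{eq:incl}
l(w)\Hc_S\subseteq\Hc_R,\qquad\text{where }R=g(S\cap S(w)).
\end{equation}
The same inclusion for $w^*$ and $R$ gives $l(w)^*\Hc_R\subseteq\Hc_S$. Therefore $l(w)z_S=z_Rl(w)z_S=z_Rl(w)$.

If $g=e$, then~\eqref{eq:incl} shows that $\Hc_S$ is invariant under $l(w)$. So $z_S$ commutes with $E_e$. Taking $w=\xi\eta^*$ with $\xi,\eta\in X_s$ and $s\in S'$, we see that $z_Sl(w)=l(w)z_S$ has range in $\Hc_{S\cap S'}$. Thus $z_S\Hc_{S'}\subseteq\Hc_{S\cap S'}\subseteq\Hc_S\cap\Hc_{S'}$, which gives the last identity. Claim~\ref{claim:z} follows.
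\end{proof}

\begin{claim}
\label{claim:core}
The C$^*$--algebra $E_e$ is nuclear.
\end{claim}

\begin{proof}
Let $\pi$ be a factor representation of $E_e$, extended normally to $E_e^{**}$. Each $\pi(z_S)$, for $S$ constructible, is $0$ or $1$. Put $\chi=\{s\in P\mid\pi(z_{sP})=1\}$. Then $\pi(z_S)=1$ if and only if $S$ meets $\chi$. Since $z_{pP}z_{qP}=z_{pP\cap qP}$, the set $\chi$ is directed.

Let $w$ have degree $e$. If $S(w)$ misses $\chi$, then $\pi(l(w))=0$, because $l(w)=z_{S(w)}l(w)$. If $s\in S(w)\cap\chi$, then $l(w)L_s\subseteq L_s$ by~\eqref{eq:act}. As $\pi(L_s)$ acts nondegenerately, it follows that $\pi(l(w))\in\pi(L_s)''$. In particular $\pi(L_p)''\subseteq\pi(L_s)''$ when $p\le s$ in $\chi$. So the injective algebras $\pi(L_s)''$, $s\in\chi$, form an increasing net that generates $\pi(E_e)''$. This establishes Claim~\ref{claim:core}.
\end{proof}

Let $N=\CP$, so that $N_e$ is the closed span of the indicator functions $1_S$ of the constructible right ideals. Consider a finite family of such ideals that is closed under intersection. The span of the corresponding $1_S$ is spanned by the orthogonal projections $1_S-\bigvee_{S'\subsetneq S}1_{S'}$, with $S$ and $S'$ in the family, and likewise for the $z_S$. If one of the former projections is zero, then $S$ is the union of the $S'$, and the corresponding projection $z_S-\bigvee z_{S'}$ is zero too. Hence there is a homomorphism $\kappa:N_e\to E^{**}$ with $\kappa(1_S)=z_S$. By Claim~\ref{claim:z},
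\[
l(w)\kappa(a)=\kappa\bigl(\lambda(w)a\lambda(w)^*\bigr)l(w)\qquad(a\in N_e).
\]
Take $a_i$ as in~\eqref{eq:AP}, and let $c$ be the supremum there. For a word $w$ of degree $g$ we have, in norm,
\begin{align*}
\sum_h\kappa(a_i(gh))^*l(w)\kappa(a_i(h))
&=\kappa\Bigl(\sum_ha_i(gh)^*\lambda(w)a_i(h)\lambda(w)^*\Bigr)l(w)\\
&\longrightarrow z_{gS(w)}l(w)=l(w).
\end{align*}

Now let $\pi$ and $\sigma$ be commuting nondegenerate representations of $E$ and of an arbitrary C$^*$--algebra $D$, and extend $\pi$ normally to $E^{**}$. The algebra $E\otimes D$ has a reduced grading with unit fibre $E_e\otimes D$. By Claim~\ref{claim:core}, the map $x\otimes d\mapsto\pi(x)\sigma(d)$ is continuous on that fibre, and hence on every fibre. So there is a representation $\rho$ of $E\otimes D$ with $\rho(x\otimes d)=\pi(x)\sigma(d)\otimes\lambda^G_g$ for $x\in E_g$.

As in Exel's treatment of the approximation property, put $V_i\zeta=\sum_h\pi(\kappa(a_i(h)))\zeta\otimes\delta_h$. Then $\|V_i\|^2\le c$. Since $\sigma(D)$ commutes with $\pi(E^{**})$, the limit above gives
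\[
V_i^*\rho(l(w)\otimes d)V_i\longrightarrow\pi(l(w))\sigma(d).
\]
Thus the product of $\pi$ and $\sigma$ is bounded by $c$ for the minimal tensor norm. It follows that $E$ is nuclear.
\end{proof}

\begin{thm}
\label{thm:nucclass}
Let $P$ be a submonoid of a group.
\begin{enumerate}
\item[(i)] $E(X)$ is nuclear for every product system over $P$ with nuclear coefficient algebra if and only if $\CP$ is nuclear and $P$ is rigid.
\item[(ii)] $E(X)$ is nuclear for every proper product system over $P$ with nuclear coefficient algebra if and only if $\CP$ is nuclear and $P$ is finitely aligned. The same holds for regular product systems.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:nuc}, and the trivial system shows that $\CP$ must be nuclear. Nuclear algebras are exact, so rigidity is necessary in~(i) by Theorem~\ref{thm:all}.

It remains to suppose that some $S=pP\cap qP$ is not finitely generated, and to construct a regular counterexample. Let $A=C(\partial\Ftwo)\rtimes\Ftwo$, a nuclear algebra whose canonical unitaries generate the nonnuclear algebra $C^*_r(\Ftwo)$. Apply Proposition~\ref{prop:holonomy} with $A_y=A$ for all $y\in S$, with identity connecting maps, and with $u_1(y),u_2(y)$ the two free generators. We obtain a regular product system $X$ with nuclear coefficient algebra. Put $R=M_v(C^*_r(\Ftwo))$.

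Since $S$ is not finitely generated, there is an ultrafilter $\mathcal U$ on $S$ containing $S\setminus sP$ for every $s\in S$. Consider a function of the form~\eqref{eq:fun}. If some term of its zigzag lies in $S$, the function vanishes on a member of $\mathcal U$. Otherwise, by Proposition~\ref{prop:holonomy}(ii), it takes on $S$ at most one nonzero value, and that value lies in $R$. In either case it has a norm limit in $R$ along $\mathcal U$. By Lemma~\ref{lem:corner}, taking this limit defines a homomorphism $Q\to R$, which is surjective by Proposition~\ref{prop:holonomy}(iii). So the corner $Q$ of $E(X)$ has a nonnuclear quotient, and $E(X)$ is not nuclear.
\end{proof}

Thus exactness and nuclearity really do behave differently. Over the abelian monoid $P_1$ of Example~\ref{ex:distinct}, every regular product system with exact coefficients has an exact Fock algebra, but some regular product system with nuclear coefficients has a nonnuclear one.

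\end{document}
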